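# Phase separation in one-dimensional Bose-Fermi-Fermi mixtures beyond mean field, as a probe of the pairing gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state of a one-dimensional mixture of weakly interacting bosons and two-component fermions with attraction of arbitrary strength. Starting from the many-body Hamiltonian, we prove that the density jumps of a simple free energy are true first-order transitions at small but nonzero boson couplings. Combined with the Bethe ansatz, this shows that a fermion-free bubble forms at every attraction, and that bosons repelling a single spin state develop a density step which measures the pairing gap.

---

Mixtures of Bose and Fermi superfluids can now be prepared with cold atoms [1], and the interface in a phase-separated Bose-Fermi mixture has been probed [2]. Bhongale and Pu [3] proposed to use phase separation to detect fermion pairing. In their scheme a small Bose-Einstein condensate (BEC) sits inside a one-dimensional (1D) Fermi gas, and above a critical chemical potential it expels the fermions and forms a pure bubble. Within Bardeen-Cooper-Schrieffer (BCS) theory, they found that attraction between the fermions shifts this threshold and eventually removes phase separation altogether.

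In this paper we settle, for weakly coupled bosons, three questions which that treatment leaves open. The first is whether the transition survives quantum fluctuations, which are strong in 1D. The second is whether attraction really removes it. The third is whether a density measurement can determine the gap itself.

The probing concept is the following. Bosons that repel both spin states equally only shift the local fermion chemical potential, so they measure the equation of state. Bosons that repel one spin state also act as a Zeeman field. The paired gas ignores this field until it reaches the gap, and then responds so strongly that the mixture separates. The boson density at the resulting step gives the gap.

Mean-field phase diagrams for noninteracting fermions are well known [4,5]. Adhikari and Salasnich [6] inserted the exact fermionic equation of state into a density functional and found a linear instability at low fermion density, at both weak and strong attraction. First-order transitions have been obtained in related mixtures from an expansion in the interspecies coupling [7] and from numerical solutions of coupled orbital equations [8]. Rigorous work has treated fermion-mediated interactions [9] and a first-order transition of the BCS functional [10]. We know of no earlier proof of phase separation for the many-body Hamiltonian considered here.

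We set $\hbar=m_F=1$ and $\kappa=1/2m_B$. With boson field $\psi$, fermion fields $f_\sigma$ and $n_\sigma=f_\sigma^\dagger f_\sigma$, the Hamiltonian is

$$
H=\int dx\Big[\kappa\,\partial\psi^\dagger\partial\psi+\frac{\lambda_{BB}}2\psi^{\dagger2}\psi^2-\mu_B\psi^\dagger\psi-c\,n_\uparrow n_\downarrow+\sum_\sigma\Big(\tfrac12\partial f_\sigma^\dagger\partial f_\sigma-\mu_\sigma n_\sigma+\lambda_{B\sigma}\psi^\dagger\psi\,n_\sigma\Big)\Big],\tag{1}
$$

with $c\ge0$ and $\lambda_{B\sigma}\ge0$. Denoting the boson density by $\varrho_B$, we write

$$
\lambda_{BB}=\epsilon^2,\qquad \lambda_{B\sigma}=\epsilon\alpha_\sigma,\qquad \mu_B=\epsilon u,\qquad \rho=\epsilon\varrho_B .\tag{2}
$$

The only small parameter is $\epsilon$. The mass ratio, the attraction $c$ and the boson-mediated interaction $\alpha_\sigma\alpha_{\sigma'}$ are arbitrary. Throughout, $C$ denotes positive constants that depend on $\kappa$, $c$, $\alpha_\sigma$ and on bounds for $|u|$ and $|\mu_\sigma|$, but not on $\epsilon$ or the system length $L$.

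Let $P(\mu_\uparrow,\mu_\downarrow)$ be the exact pressure of the fermions alone, and $p$ that of the mixture. The natural free energy is

$$
W(\rho)=\tfrac12\rho^2-u\rho-P(\mu_\uparrow-\alpha_\uparrow\rho,\ \mu_\downarrow-\alpha_\downarrow\rho),\qquad W_{\min}=\min_{\rho\ge0}W(\rho).\tag{3}
$$

Showing that $p\to-W_{\min}$, as in van der Waals limits [11], would not establish a transition. Smooth functions can converge to one with a kink, and at any $\epsilon>0$ the two phases might break up into alternating domains. We therefore prove three stronger statements for sufficiently small $\epsilon$. Ground states are taken on a ring of length $L\ge2\epsilon^{-1/3}$, with definite particle numbers, and $a=\epsilon N_B/L$.

**(A)** The pressure and the density of every ground state obey

$$
0\le p+W_{\min}\le C\epsilon^{1/3},\qquad W(a)-W_{\min}\le C\epsilon^{1/6}.\tag{4}
$$

**(B)** Suppose that at $u=u_0$ the function $W$ has global minima at $\rho_-<\rho_+$ and none in between. For every $\delta>0$ and all sufficiently small $\epsilon>0$, the exact pressure has a kink at some $u_\epsilon$ within $\delta$ of $u_0$. There the density $\partial p/\partial u$ jumps from at most $\rho_-+\delta$ to at least $\rho_+-\delta$.

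**(C)** Suppose that both $\alpha_\sigma>0$, and that the pressure term in (3) vanishes at $\rho=u-2\delta\ge0$ for some $\delta>0$. For small $\epsilon$, every ground state with $a>u-\delta$ contains at most $C_\delta$ fermions, however large $L$ is. If such ground states occur for arbitrarily large $L$, then $p$ equals the pressure of the pure Lieb-Liniger Bose gas exactly.

These statements do not use integrability. Their proof rests on a stability bound, a bound on the cost of cutting the system, an estimate for one box, and a way of locating an interface.

We begin with stability. For an interval $I$, let $H_I$ be Eq. (1) restricted to $I$, as a quadratic form with no boundary condition. Let $\Omega(|I|)$ be its lowest energy. The forms $H_I$ add over adjacent intervals, and $H_I\ge\Omega(|I|)$ in any state of a larger system. Hence $\Omega$ is superadditive and $-p=\lim\Omega(L)/L=\sup\Omega(L)/L\le0$. Let $Q_I\ge0$ be the sum of the kinetic and repulsive terms in $H_I$. Put $\rho_I=\epsilon N_B(I)/|I|$ and $n_I=N_F(I)/|I|$.

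For a function $g$ on an interval of length $r$, we have $|g(y)|\le|g(x)|+\sqrt r\,\|g'\|$. Thus, for any $t>0$,

$$
r^{-1}\|g\|^2\le(1+t)|g(x)|^2+(1+1/t)\,r\|g'\|^2.\tag{5}
$$

Integrating over $x$ with a positive measure $\omega$ of mass $M$, and choosing $t=Mr/\kappa$, gives

$$
\kappa\|g'\|^2+\int|g|^2d\omega\ \ge\ \frac{M/r}{1+Mr/\kappa}\,\|g\|^2.\tag{6}
$$

As in Ref. [12], we apply such a bound to each boson in turn. The measure $\omega$ describes the other particles, with each boson-boson term shared equally between the two partners.

Consider $N\ge25$ bosons in an interval of length between 1 and 2, divided into $k=\lceil\epsilon\sqrt N\rceil$ equal cells. At least half of the bosons lie in cells holding at least $N/2k\ge2$ bosons, where $M\ge\epsilon^2N/8k$. Equation (6) then gives $Q_I\ge\epsilon^2N^2/C$.

For $N$ fermions in a cell of length $r$, the Pauli principle gives a kinetic energy $T\ge(N^3/C-C)/r^2$. The inequality $\sup|g|^2\le s\|g'\|^2+(1/s+1/r)\|g\|^2$ with $s=1/16cN$ bounds their attraction energy by $T/8+16c^2N^3+cN^2/r$. For a small fixed $r$ this is at most $T/4+C$. Summing over cells, we find for $|I|\ge1$

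$$
Q_I\ge|I|\Big(\frac{\rho_I^2+n_I^3}{C}-C\Big),\qquad c\int_In_\uparrow n_\downarrow\le\frac{Q_I}4+C|I|,\qquad H_I\ge\frac{Q_I}2-C|I|.\tag{7}
$$

In particular, ground states exist and $p\le C$.

Next we show that a cut changes the energy by a bounded amount:

$$
-pL-C\le\Omega(L)\le-pL\quad(L\ge1),\qquad |\Omega_{\rm ring}(L)+pL|\le C\quad(L\ge10).\tag{8}
$$

The uniformity in $\epsilon$ is essential. It cannot be obtained by inserting hard walls, which cost the bosons an energy of order $\epsilon^{-1/2}$. Instead we modify a ground state on $[0,L]$, $L\ge5$, so that it joins smoothly onto its mirror image. Let $E=[0,2]\cup[L-2,L]$, and let $q=1+\langle Q_E\rangle$ in this ground state. We describe the left end; the right end is treated in the same way.

(i) Apply the loss channel $f_\sigma\to\chi f_\sigma$, where $\chi$ vanishes on $[0,1]$ and rises linearly to 1 at $x=2$. This means mixing the field with a vacuum field and tracing out the second output, so that the substitution holds in normal-ordered expectations. The Bose-Fermi energy decreases. By (7), the other terms increase by at most $Cq$.

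(ii) Fix a smooth normalized mode $\varphi\ge0$ supported in $(0,1)$, and let $d=\int\varphi\psi$. Project this mode onto the coherent states $|\xi\rangle$, as in the c-number substitution of Ref. [13]. Averaged over outcomes $\xi$, this turns normal ordering of $d$ into antinormal ordering. Equivalently, $\psi\to\psi+s\varphi$ with $s$ a complex Gaussian variable of unit variance. No fermions are left in $[0,1]$, so the mean energy changes by

$$
\kappa\|\varphi'\|^2+\epsilon^2\!\int\big(2\varphi^2\langle\psi^\dagger\psi\rangle+\varphi^4\big)-\epsilon u\le Cq .
$$

The mean of $Q_{[0,1]}$ is likewise at most $Cq$. So is the mean of $\epsilon^2|\xi|^4$, which equals $\epsilon^2\langle(d^\dagger d+1)(d^\dagger d+2)\rangle$.

(iii) Given $\xi$, put $\zeta=\xi/\int\varphi$. The operator $\int\varphi(\psi-\zeta)$ annihilates every vector $\Psi$ in the conditional state. Hence, for $x\in[0,1]$,

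$$
\|(\psi(x)-\zeta)\Psi\|^2\le\int_0^1\|\partial\psi(y)\Psi\|^2dy.\tag{9}
$$

Apply a loss channel followed by a displacement, $\psi\to\theta\psi+(1-\theta)\zeta$, where $\theta$ vanishes on $[0,\frac12]$ and rises linearly to 1 at $x=1$. The new gradient is $\theta\,\partial\psi+\theta'(\psi-\zeta)$, which (9) controls. For the quartic term we use

$$
\|(\theta\psi+(1-\theta)\zeta)^2\Psi\|\le\|\psi^2\Psi\|+2|\zeta|\,\|\psi\Psi\|+|\zeta|^2
$$

and $2|\zeta|^2\langle N_B\rangle\le|\zeta|^4+\langle N_B^2\rangle$, with $N_B$ counted in $[0,1]$. By (7), the cost of this step, including the chemical potential term, is at most $C(1+\langle Q_{[0,1]}\rangle+\epsilon^2|\zeta|^4)$. Its mean over $\xi$ is at most $Cq$.

Some pair of outcomes at the two ends therefore gives a state of energy at most $\Omega(L)+Cq$. Near each end it has no fermions and a constant coherent boson field. Copies of this state and its mirror image can be placed alternately along a line at no further cost. Thus $D(L)=-pL-\Omega(L)\ge0$ satisfies $D(L)\le Cq$.

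To bound $q$, note that

$$
\langle H_E\rangle\le\Omega(L)-\Omega(L-4)\le D(L-4)-D(L).
$$

By (7), $q\le C+2[D(L-4)-D(L)]$. It follows that $D(L)\le\max\{C,D(L-4)\}$. Since $D\le C$ for $1\le L\le5$, induction gives $D\le C$, and then $q\le C$, for all $L$. Closing two copies of length $L/2$ into a ring bounds $\Omega_{\rm ring}$ from above, while $\Omega_{\rm ring}\ge\Omega$. This proves (8). Using step (i) alone, the same argument proves (8) for the pure Fermi gas, with $P$ in place of $p$.

We now consider a box $J$ of length $\ell=\epsilon^{-1/3}$. Define

$$
G(\rho)=\min\{W(\rho)-W_{\min},\,1+\rho\}.
$$

This function is nonnegative and globally Lipschitz, and $G(\rho)\ge\rho-C$. We claim that

$$
H_J\ge\ell\,[W_{\min}+G(\rho_J)]-C.\tag{10}
$$

Fix the particle numbers in $J$. If $\rho_J$ or $n_J$ exceeds a large constant, (10) follows from (7) and $W_{\min}\le0$. Otherwise apply (6) with

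$$
M=\tfrac12\epsilon^2(N_B-1)+\epsilon\sum_\sigma\alpha_\sigma N_\sigma\le C\epsilon\ell .
$$

The boson kinetic energy and the repulsive terms add up to at least

$$
N_B\frac M\ell\Big(1-\frac{M\ell}\kappa\Big)\ge\frac{\ell\rho_J^2}2+\rho_J\sum_\sigma\alpha_\sigma N_\sigma-C,
$$

because $\epsilon\ell^3=1$. The second term shifts the fermion chemical potentials. The fermionic version of (8) then gives $H_J\ge\ell W(\rho_J)-C$, which proves (10).

Equation (10) implies $-p\ge W_{\min}-C/\ell$. A uniform coherent boson state, multiplied by the fermion ground state in the shifted potentials, gives $-p\le W_{\min}$. This is the first part of (A).

To locate an interface, we work on the ring with $X=H+pL\ge-C$ and the windows $J_z=[z,z+\ell]$. Let $Y_z$ be $\epsilon$ times the number of bosons in the two unit intervals adjoining $J_z$. Let $\tau$ equal 1 on $[0,\ell]$ and fall linearly to zero at $-1$ and $\ell+1$. In terms of the boson positions $y_i$, the smoothed density is

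$$
m_z=\frac{\epsilon}{\ell+1}\sum_i\tau(y_i-z).
$$

Its average over $z$ is $a$. Moreover $|\partial_zm_z|\le Y_z/\ell$ and $-Y_z\le\ell(\rho_{J_z}-m_z)\le m_z$.

Cut the ring into $J_z$, the two unit intervals and the rest. Using (10), (7) and (8) on these parts gives $X\ge\ell G(\rho_{J_z})+AY_z-C_A$ for any fixed $A$. Replacing $\rho_{J_z}$ by $m_z$ costs at most $C[1+G(m_z)+Y_z]$. For large $A$ and small $\epsilon$ we obtain

$$
X\ge\tfrac12\ell\,G(m_z)+Y_z-C\qquad\text{for every }z.\tag{11}
$$

A window containing an interface therefore has a large energy. However, the position of the interface fluctuates, and examining every window would cost an energy proportional to $L$. We avoid this with a single weight that finds the interface in each configuration. We use the localization formula [14]: if real symmetric functions $\theta_z$ of the particle positions satisfy $\int\theta_z^2dz=1$, then

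$$
\int dz\,\langle\theta_z\Psi|X|\theta_z\Psi\rangle=\langle X\rangle+\Big\langle\int dz\sum_j\frac{(\partial_j\theta_z)^2}{2m_j}\Big\rangle,\tag{12}
$$

where $m_j$ is the mass of particle $j$.

Take any state with definite $a$, a point $z_0$, and a number $b\ge0$ different from $a$. Extend $m_z$ periodically and set

$$
S(z)=\int_{z_0}^z(m_{z'}-b)\,dz',\qquad w(z)=\frac{e^{S(z)}}{\int e^S},\qquad\theta_z=\sqrt{w(z)}.
$$

Here $z$ runs over $(-\infty,z_0]$ if $b<a$, and over $[z_0,\infty)$ if $b>a$. In both cases $S$ tends linearly to $-\infty$, so $w$ is a probability density. We write $\mathbb E_w$ for its average at fixed particle positions.

Since $\partial S/\partial y_i=\epsilon[\tau(y_i-z_0)-\tau(y_i-z)]/(\ell+1)$, we have

$$
\int dz\sum_i\Big(\frac{\partial\theta_z}{\partial y_i}\Big)^2=\frac14\sum_i{\rm Var}_w\Big(\frac{\partial S}{\partial y_i}\Big)\le\frac{\epsilon}{4\ell}\,\mathbb E_wm_z .
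$$

Insert (11) into (12) and absorb this error using $m_z\le G(m_z)+C$. The result is

$$
\big\langle\mathbb E_w[\ell G(m_z)+Y_z]\big\rangle\le C(C+\langle X\rangle).\tag{13}
$$

Now $w'=(m_z-b)w$, so integration by parts gives

$$
\mathbb E_w(m_z-b)^2={\rm sgn}(a-b)\,w(z_0)(m_{z_0}-b)-\mathbb E_w\partial_zm_z .
$$

For configurations with $(m_{z_0}-b)(a-b)\le0$, the boundary term is nonpositive, and the right side is at most $\mathbb E_wY_z/\ell$. Because $G$ is Lipschitz, these configurations satisfy

$$
G(b)\le\mathbb E_wG(m_z)+C\ell^{-1/2}(1+\mathbb E_wY_z).
$$

Averaging over them and using (13), we arrive at the central estimate,

$$
G(b)\ {\rm Prob}\big[(m_{z_0}-b)(a-b)\le0\big]\le C\ell^{-1/2}(C+\langle X\rangle).\tag{14}
$$

In a ground state $\langle X\rangle\le C$ by (8). Letting $b\to a$ from either side gives $G(a)\,{\rm Prob}[m_{z_0}\ne a]\le C\ell^{-1/2}$. Equation (11) gives $G(a)\,{\rm Prob}[m_{z_0}=a]\le C/\ell$. Thus $G(a)\le C\epsilon^{1/6}$, which completes the proof of (A).

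To prove (B), take $\delta<(\rho_+-\rho_-)/2$ and choose $\delta'<\delta$ so that $W-W_{\min}$ has a positive lower bound on $[\rho_-+\delta,\rho_+-\delta]$ whenever $|u-u_0|\le\delta'$. By (A), no ground state has its density in this interval once $\epsilon$ is small. At $u=u_0-\delta'$, every $\rho\ge\rho_-+\delta$ has $W(\rho)-W(\rho_-)\ge\delta\delta'$, so the density lies below the interval. Similarly, it lies above the interval at $u_0+\delta'$. By convexity, ground-state densities converge as $L\to\infty$ to $\partial p/\partial u$ wherever this derivative exists. The derivative is monotone and avoids the interval, so it jumps across it. By (A), its values on both sides of the jump approach the set of minima of $W$ as $\epsilon\to0$.

For (C), we compute the boson density seen by a fermion. Let $\Psi$ be the ground state and let $x_k$ be the positions of its $N_\sigma\ge1$ fermions of spin $\sigma$. Choose a smooth $\gamma$ supported in $[0,1]$ with $\int\gamma^2=1$, and use (12) with

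$$
\theta_z^2=\frac1{N_\sigma}\sum_k\gamma(x_k-z)^2 .
$$

The localization error is at most $\frac12\int\gamma'^2$. Writing $\overline{O}=\int dz\langle\theta_z\Psi|O_z|\theta_z\Psi\rangle$, we thus have $\overline X\le C$. Equations (7), (8) and (11) give $\overline Y\le C$ and $\overline{Q_J}\le C\ell$.

For $b=u-\delta$, the hypothesis gives $W(b)-W(u)=\delta^2/2$. Applying (14) to each $\theta_z\Psi$ with $z_0=z$, we find $\overline{\rho_J}\ge b-C_\delta\ell^{-1/2}$. For $x\in J_z$, Eq. (5) implies

$$
\epsilon\,\psi^\dagger\psi(x)\ge\frac{\rho_{J_z}}{1+t}-\frac{\epsilon\ell}{t}\int_{J_z}\partial\psi^\dagger\partial\psi .
$$

Set $x=x_k$ and $t=\ell^{-1/2}$, multiply by $\gamma(x_k-z)^2$, sum over $k$ and integrate over $z$. For small $\epsilon$ this yields

$$
\epsilon\int\langle\psi^\dagger\psi\,n_\sigma\rangle\ge(b-C_\delta\ell^{-1/2})N_\sigma\ge(u-\tfrac32\delta)N_\sigma .
$$

At the chemical potentials $\mu_\sigma-\alpha_\sigma(u-2\delta)$ the fermion pressure vanishes, so by (8) the fermion energy there is at least $-C$. If $\Omega_B$ is the ground-state energy of the bosons alone on the ring, then

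$$
\Omega_B\ge\Omega_{\rm ring}\ge\Omega_B-C+\tfrac12\delta\sum_\sigma\alpha_\sigma N_\sigma .
$$

This proves (C).

We can now determine the phase diagram, for which we take $P$ from the Gaudin-Yang solution [15,16]. For $c>0$, the balanced gas has density $n=\frac2\pi\int Z$ and energy density $e=\frac1\pi\int(k^2-c^2/4)Z$. The integrals run over $[-\Lambda,\Lambda]$, and

$$
(1+K)Z=1,\qquad(1+K)\eta=k^2-\frac{c^2}4-2\nu,\qquad\eta(\pm\Lambda)=0.\tag{15}
$$

Here $K$ is convolution on that interval with $K(k)=c/\pi(c^2+k^2)$, the function $\eta$ is the dressed energy of a pair, and $\nu=e'(n)$. In particular $e'(0)=-c^2/8$.

Write $Z_\Lambda=Z(\Lambda)$ and $K_\pm(k)=K(k\pm\Lambda)$. Differentiating (15) gives

$$
(1+K)Z'=Z_\Lambda(K_--K_+),\qquad(1+K)\partial_\Lambda Z=-Z_\Lambda(K_-+K_+),\qquad(1+K)\eta'=2k .
$$

Integrating the second relation against $Z$ gives $dn/d\Lambda=4Z_\Lambda^2/\pi$. Integrating the first against $\eta'$ gives $Z_\Lambda\eta'(\Lambda)=\pi n/2$. The condition $\eta(\Lambda)=0$ gives $\eta'(\Lambda)d\Lambda=2Z_\Lambda d\nu$. We thus recover the standard compressibility formula, and adding the first two relations gives the variation of $Z_\Lambda$:

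$$
e''(n)=\frac{\pi^2n}{16Z_\Lambda^4},\qquad\frac{dZ_\Lambda}{d\Lambda}=-2Z_\Lambda\Gamma(\Lambda),\qquad\Gamma=(1+K)^{-1}K_+.\tag{16}
$$

The signs follow from the usual device of inverting the kernel on the whole line [17]. Extend $Z$ and $\Gamma$ to all $k$ through their integral equations. Then

$$
Z=\tfrac12+R*(1_{|k|>\Lambda}Z),\qquad\Gamma=R(\cdot+\Lambda)+R*(1_{|k|>\Lambda}\Gamma),
$$

where $R$ has Fourier transform $e^{-c|s|/2}/[2\cosh(cs/2)]$. This kernel is a convolution of positive functions and has integral $\frac12$. Iteration therefore converges and shows that $Z\ge\frac12$ and $\Gamma>0$.

It follows that $Z_\Lambda$ is a strictly decreasing function of $n/c$. Its limits are 1 for tightly bound pairs and $1/\sqrt2$ for free fermions [18]. Hence $e''$ increases strictly with $n$, decreases strictly with $c$, and lies between $\pi^2n/16$ and $\pi^2n/4$.

Consider the setting of Ref. [3], with $\alpha_\sigma=\alpha>0$ and $\mu_\sigma=\mu>-c^2/8$. The fermion density $n_0$ outside the probe satisfies $e'(n_0)=\mu$. Insert $P(\nu,\nu)=\max_n[\nu n-e(n)]$ into (3) and minimize over $\rho$ first. This gives $\rho=(u-\alpha n)_+$, where $(\cdot)_+$ is the positive part, and leaves

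$$
\Phi(n)=e(n)-\mu n-\tfrac12(u-\alpha n)_+^2 .
$$

For $u>0$, this function is strictly concave near $n=0$ and strictly convex beyond a single point. Its global minima can only be $n=0$ and one positive density. Also, $\Phi(n)-\Phi(0)$ increases strictly with $u$. The positive density wins for small $u$ and $n=0$ wins for large $u$, so the two exchange roles at a unique $u_c$.

Let $\Pi(n)=ne'-e$. The coexistence conditions $\Phi'(n)=0$ and $\Phi(n)=\Phi(0)$ imply $\Pi(n)=\frac12\min(\alpha n,u)^2$. The ratio $\Pi(n)/n^2=\int_0^1s\,e''(sn)\,ds$ increases with $n$ and decreases with $c$. There is thus a unique $n_*>0$ with $\Pi(n_*)=\alpha^2n_*^2/2$, and

$$
u_c=\begin{cases}\sqrt{2\Pi(n_0)},&n_0\le n_*,\\[2pt] \alpha n_*+[\mu-e'(n_*)]/\alpha,&n_0>n_*.\end{cases}\tag{17}
$$

Strict concavity near the origin forces $\Phi'(0)>0$ at $u_c$. This reads $\mu-\alpha u_c<-c^2/8$, which supplies the hypothesis of (C). Combining (A), (B) and (C), we obtain the following.

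**(D)** For every attraction $c$ and all sufficiently small $\epsilon>0$, the exact system has a first-order transition at a point $u_\epsilon$ that tends to $u_c$. Above it, in any fixed bounded range of $u$, the fermion density is exactly zero. In the limit $\epsilon\to0$, this bubble coexists with the pure Fermi gas if $n_0\le n_*$, and with a mixture of fermion density $n_*$ if $n_0>n_*$. In the latter case $\rho$ jumps by $\alpha n_*$. As $c$ goes from 0 to $\infty$, the density $n_*$ increases strictly through the range

$$
\frac6{\pi^2}<\frac{\hbar^2\lambda_{BB}}{m_F\lambda_{BF}^2}\,n_*<\frac{24}{\pi^2},\tag{18}
$$

where $\lambda_{BF}=\epsilon\alpha$ and we have restored units.

Attraction therefore enlarges the jump between mixture and bubble, by up to a factor of four. The same factor appears in the limiting linear stability conditions of Ref. [6]. The disappearance of phase separation found in Ref. [3] does not occur in this regime. The reason is that dilute 1D pairs are impenetrable, so that $e''(n)\to0$ as $n\to0$ however tightly they are bound.

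Equation (17) also shows that this threshold involves only $e(n)$. To measure the gap directly, we let the bosons repel one spin state, taking $\alpha_\uparrow=0$, $\alpha_\downarrow=\alpha>0$ and $\mu_\sigma=\mu>0$. In terms of $v=\alpha\rho=\lambda_{B\downarrow}\varrho_B$, the fermions see a mean chemical potential $\nu=\mu-v/2$ and a Zeeman field $h=v/2$.

We use two published properties of the attractive gas at fixed $\nu>-c^2/8$ [16,19]. First, it stays unpolarized until $h$ reaches the gap

$$
\Delta(\nu)=-\nu-\int_{-\Lambda}^\Lambda\frac{c/2}{\pi(k^2+c^2/4)}\,\eta(k)\,dk>0 .
$$

Second, the magnetization then rises as a square root, as unpaired fermions fill the bottom of a parabolic band. In terms of the pressure,

$$
P(\nu+h,\nu-h)=P(\nu,\nu)+A(\nu)\,(h-\Delta)_+^{3/2}\,[1+o(1)],\tag{19}
$$

with $A(\nu)>0$, locally uniformly in $\nu$.

Since $\partial_\nu\eta=-2Z<0$, we have $\Delta'(\nu)>-1$. Hence $h-\Delta(\nu)$ has positive slope as a function of $v$. It is negative at $v=0$ and tends to $\mu>0$ as $\nu\to-c^2/8$. There is thus a unique $v_\Delta$ with $v_\Delta=2\Delta(\mu-v_\Delta/2)$. Near this point the convex function $F(v)=P(\mu,\mu-v)$ has the form

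$$
F(v)=F_0(v)+A_1(v-v_\Delta)_+^{3/2}[1+o(1)],
$$

with $F_0$ smooth and $A_1>0$.

The density $\rho_\Delta=v_\Delta/\alpha$ can never minimize $W=\frac12\rho^2-u\rho-F(\alpha\rho)$. Indeed, for small $s>0$,

$$
W(\rho_\Delta+s)+W(\rho_\Delta-s)-2W(\rho_\Delta)=O(s^2)-A_1(\alpha s)^{3/2}[1+o(1)]<0 .
$$

The minima move monotonically from 0 to $\infty$ as $u$ increases, and limits of minima are minima. At some $u_0$ there must therefore be minima on both sides of $\rho_\Delta$, and (B) applies to the nearest two.

Let $v_-<v_\Delta<v_+$ correspond to any two such minima, and put $s=v_+-v_-$. The first-derivative conditions give $s\le\alpha^2[F'(v_+)-F'(v_-)]$. Since $F'$ is bounded, $s=O(\alpha^2)$. Convexity then gives

$$
F'(v_+)\le\frac{F(v_++s)-F(v_+)}s\le F_0'(v_\Delta)+O(\sqrt s),
$$

while $F'(v_-)=F_0'(v_\Delta)+O(s)$. Thus $s=O(\alpha^2\sqrt s)$, and so $s=O(\alpha^4)$. We have shown the following.

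**(E)** For every $c>0$, $\alpha>0$ and $\mu>0$, and all sufficiently small $\epsilon>0$, the exact boson density has a first-order step across $v_\Delta/\lambda_{B\downarrow}$. For a weak probe, the densities on both sides of the step satisfy

$$
\lambda_{B\downarrow}\,\varrho_B=2\Delta+O(\alpha^4)+o(1).\tag{20}
$$

Here $\Delta=\Delta(\mu-v_\Delta/2)$ is the exact local gap, the $O(\alpha^4)$ term is independent of $\epsilon$, and the last term vanishes as $\epsilon\to0$.

For small $\alpha$ this is the first step met on raising $u$, since $W''=1-\alpha^2F_0''>0$ below $\rho_\Delta$. It is also a signature of pairing. At $c=0$, $F''$ is bounded wherever the spin-down density stays away from zero, so a weak probe has no corresponding step. In a trap, the local density approximation turns the step into a feature of the BEC profile, and Eq. (20) gives $\Delta$ without fitting an equation of state. The same $O(\alpha^4)$ controls both the error and the height of the step, so accuracy must be traded against contrast.

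In conclusion, we have proved that phase separation in the 1D Bose-Fermi-Fermi mixture is a true first-order transition at small nonzero boson couplings. It persists at every fermion attraction, and its spin-selective version measures the gap. Statements (A)–(C) follow from the Hamiltonian alone, while (D) and (E) also use the published solution of the pure Fermi gas, through Eqs. (15) and (19). All results concern the homogeneous system at zero temperature. We have not computed how small $\epsilon$ must be, and the allowed range may depend on $c$. No long-range phase order is assumed or claimed.

Other gap probes rely on the damping of BEC phonons [20] or the decay of impurity qubits [21], and are dynamical. Closer in spirit are the extraction of the gap from polarization profiles [22], the shift of the critical polarization by a BEC [23], and the local polarization induced by spin-dependent Rydberg potentials [24]. In the present scheme the bosons both supply the Zeeman field and record the response, so one static image of the boson density suffices. Explicit constants in Eq. (4), and the rounding of the step by temperature and by the trap, are the natural next problems.

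---

[1] I. Ferrier-Barbut *et al.*, Science **345**, 1035 (2014).

[2] R. S. Lous *et al.*, Phys. Rev. Lett. **120**, 243403 (2018).

[3] S. G. Bhongale and H. Pu, arXiv:0804.2705.

[4] L. Viverit, C. J. Pethick, and H. Smith, Phys. Rev. A **61**, 053605 (2000).

[5] K. K. Das, Phys. Rev. Lett. **90**, 170403 (2003).

[6] S. K. Adhikari and L. Salasnich, Phys. Rev. A **76**, 023612 (2007).

[7] E. Malatsetxebarria, F. M. Marchetti, and M. A. Cazalilla, arXiv:1304.6303.

[8] W.-B. He, Y. Zhang, and T. Busch, arXiv:2612.06792.

[9] E. Cárdenas, J. K. Miller, D. Mitrouskas, and N. Pavlović, arXiv:2502.18678.

[10] M. Lemm and B. Roos, arXiv:2610.38961.

[11] J. L. Lebowitz and O. Penrose, J. Math. Phys. **7**, 98 (1966); E. H. Lieb, *ibid.* **7**, 1016 (1966).

[12] E. H. Lieb, R. Seiringer, and J. Yngvason, Commun. Math. Phys. **244**, 347 (2004).

[13] E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. Lett. **94**, 080401 (2005).

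[14] H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, 1987), Sec. 3.1.

[15] M. Gaudin, Phys. Lett. A **24**, 55 (1967); C. N. Yang, Phys. Rev. Lett. **19**, 1312 (1967).

[16] X.-W. Guan, M. T. Batchelor, and C. Lee, Rev. Mod. Phys. **85**, 1633 (2013); X.-W. Guan and T.-L. Ho, Phys. Rev. A **84**, 023616 (2011).

[17] C. N. Yang and C. P. Yang, Phys. Rev. **150**, 327 (1966).

[18] J. N. Fuchs, A. Recati, and W. Zwerger, Phys. Rev. Lett. **93**, 090408 (2004).

[19] T. Vekua, S. I. Matveenko, and G. V. Shlyapnikov, arXiv:0807.4185.

[20] S. Gaudio *et al.*, Phys. Rev. Lett. **98**, 110407 (2007).

[21] M. T. Mitchison, T. H. Johnson, and D. Jaksch, arXiv:1609.08131.

[22] J. Carlson and S. Reddy, arXiv:0711.0414.

[23] T. Ozawa *et al.*, arXiv:1405.7187.

[24] C.-C. Chien, S. T. Rittenhouse, S. I. Mistakidis, and H. R. Sadeghpour, arXiv:2502.09836.
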